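\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\start}{\mathfrak{a}}
\newcommand{\threshold}{\mathfrak{a}_{\mathsf{th}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Po}{\mathrm{Po}}
\let\eps=\varepsilon

\title{Bootstrap percolation with inhibition and arbitrary delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bootstrap percolation with inhibition, a vertex turns active once it has received $k$ more excitatory than inhibitory signals. Einarsson, Lengler, Mousset, Panagiotou and Steger showed that on a random graph with strong inhibition the outcome depends on the timing. With unit transmission delays the final size is chaotic, while with exponential delays it is normalized to a fixed fraction of the vertices within bounded time.

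We treat all delay distributions. Normalization holds for every distribution without atoms, even one that depends on the size of the graph, and for all edge densities with diverging average degree. Among fixed distributions we determine exactly those that normalize all supercritical starting sets. For instance, if inhibition dominates and the support begins at $m>0$, the condition is that there is no atom in $[m,2m]$. We also give an exact criterion for normalization in bounded time, the asymptotic running time, and the sharp threshold for complete percolation. For unit delays we find the precise range of attainable final sizes.
\end{abstract}

\section{Introduction}

In \emph{bootstrap percolation}, a few vertices of a graph are active at the outset, and any other vertex joins them once $k$ of its neighbors have done so. The model goes back to Chalupa, Leath and Reich~\cite{CLR}. On the random graph $G_{n,p}$ it was analyzed by Janson, {\L}uczak, Turova and Vallier~\cite{JLTV}, who located the size of the starting set at which the outcome jumps from a negligible set to almost everything.

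Einarsson, Lengler, Mousset, Panagiotou and Steger~\cite{ELMPS} added \emph{inhibitory} vertices, whose signals count negatively. One motivation was \emph{input normalization} in neural networks, where stimuli of very different strength produce the same level of activity. They found that normalization fails badly if every signal takes one unit of time, and that it holds if the delays are independent and exponential. Their proof uses the memoryless property to show that the balance of signals at a vertex is close to a random walk.

This leaves open which feature of the delays is responsible for normalization. In this paper we answer that question. Neither the lack of memory nor the presence of very fast edges is needed. The only obstruction comes from atoms of the delay distribution, and we identify the atoms that matter.

Related work has mostly varied the graph or the activation rule. Karbasi, Lengler and Steger~\cite{KLS} carried normalization over to other random graph models. Garetto, Leonardi and Torrisi~\cite{GLT16} allowed independent edge weights of either sign and obtained the final fraction as a hitting probability of a random walk; in their analysis the active vertices send their signals one vertex at a time. In~\cite{GLT24} the same authors derived a fluid limit for two competing processes with exponential clocks on the vertices.

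\subsection{Model and results}

Fix an integer $k\ge2$ and constants $0<\tau<1$ and $\gamma>0$. Each of $n$ vertices is independently inhibitory with probability $\tau$ and otherwise excitatory. Directed edges are present independently, with probability $p$ if the origin is excitatory and $\gamma p$ if it is inhibitory. The edges carry independent copies of a \emph{delay} $\Phi$ with values in $(0,\infty)$. We write
\[
F(x)=\Pr[\Phi\le x],\qquad Q(u)=\inf\{x: F(x)\ge u\},\qquad m=\inf\{x:F(x)>0\}.
\]
At time $0$ the vertices $1,\dots,\start$ are active. A vertex that turns active sends a signal along each outgoing edge, which arrives after the delay of that edge. A vertex turns active, for good, as soon as the excitatory signals it has received outnumber the inhibitory ones by at least $k$. Simultaneous signals are counted together. Let $a(t)$ be the number of active vertices at time $t$, and let $a^*=a(\infty)$. Put
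\[
\Lambda=\Big(\frac{(k-1)!}{(1-\tau)^knp^k}\Big)^{1/(k-1)},\qquad \threshold=(1-1/k)\Lambda,
\]
\[
\rho=\min\Big\{1,\Big(\frac{1-\tau}{\gamma\tau}\Big)^k\Big\},\qquad \chi=\big(\sqrt{1-\tau}-\sqrt{\gamma\tau}\big)^2 .
\]
Here $\threshold$ is the threshold for the size of the starting set~\cite{JLTV,ELMPS}. Throughout we assume that, for some constant $\eps>0$,
\begin{equation}\label{eq:range}
1/n\ll p\le\min\{1,1/\gamma\},\qquad \start\to\infty,\qquad (1+\eps)\threshold\le\start\le n .
\end{equation}
The letter $\zeta$ denotes an arbitrary constant in $(0,1)$, and a.a.s.\ means with probability tending to one. The statement of interest is that a.a.s.
\begin{equation}\label{eq:norm}
a^*=\start+\rho(n-\start)+o(n).
\end{equation}
Theorem~2 of~\cite{ELMPS} establishes this for exponential delays, $p\ll n^{-1/k}$ and $\start=o(n)$, and shows that this level is reached in bounded time.

\begin{theorem}\label{thm:size}
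Let the distribution of $\Phi$ be arbitrary; it may depend on $n$. Then a.a.s.\ the following holds.
\begin{enumerate}[(i)]
\item If $\tau<1/(1+\gamma)$, then $a^*=n-o(n)$. Moreover, $a^*=n$ if $\chi np\ge(1+\zeta)\log n$, whereas $a^*<n$ if $\chi np\le(1-\zeta)\log n$ and $\start\le n/2$.
\item If $\tau\ge1/(1+\gamma)$, then $a^*\le\start+\rho(n-\start)+o(n)$. If $\Phi$ has no atoms, then \eqref{eq:norm} holds.
\end{enumerate}
\end{theorem}

Thus any continuous jitter, however small, removes the chaos of the round-based process. For example, $\Phi$ may be uniform on $[1,1+2^{-n}]$. Complete percolation was proved in~\cite{ELMPS} for $np\gg\log n$ and unit or exponential delays.

Next we allow atoms. Call a fixed distribution \emph{normalizing} if \eqref{eq:norm} holds a.a.s.\ for all sequences $p\ll1/\log n$ and $\start$ that satisfy \eqref{eq:range}.

\begin{theorem}\label{thm:class}
\leavevmode
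\begin{enumerate}[(i)]
\item If $\tau<1/(1+\gamma)$, then every distribution is normalizing.
\item If $\tau=1/(1+\gamma)$, then $\Phi$ is normalizing if and only if $\Pr[\Phi=m]=0$.
\item If $\tau>1/(1+\gamma)$, then $\Phi$ is normalizing if and only if
\begin{itemize}
\item $m>0$ and $\Phi$ has no atom in $[m,2m]$, or
\item $m=0$ and $\Pr[\Phi=x]=o(F(x))$ as $x\downarrow0$.
\end{itemize}
\end{enumerate}
\end{theorem}

For example, spread half of the mass uniformly on $[1,2]$ and put the other half at a point $x\ge1$. This distribution is normalizing exactly for $x>1$ in case (ii), and exactly for $x>2$ in case (iii).

The bound $p\ll1/\log n$ is used only for sufficiency in (ii). All our counterexamples have $p\le(\log n)/n$, and those for $m>0$ have $\start=o(n)$. For $m=0$ they use starting sets of linear size. We do not determine which distributions with atoms accumulating at $0$ normalize all \emph{sublinear} starting sets.

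The running time is governed by
\[
I(y)=\int_1^y Q(e^{-s})\,\frac{ds}{s}.
\]
We write $(x*F)(t)=\int_{(0,t]}x(t-r)\,dF(r)$. We say that the process is \emph{finished} at time $t$ if a.a.s.\ $a(t)=\start+\rho(n-\start)+o(n)$.

\begin{theorem}\label{thm:time}
Let $\Phi$ be normalizing and $p\ll1/\log n$.
\begin{enumerate}[(i)]
\item If $I(\infty)<\infty$, then the process is finished at a constant time $T=T(\eps,k,\Phi)$.

Suppose in addition that $\start/\Lambda\to x_0<\infty$. Let $x\colon[0,\infty)\to[0,\infty]$ be the minimal solution of $x=x_0+(x*F)^k/k$, and let $T^*=\sup\{t:x(t)<\infty\}$. Then $T^*<\infty$, we have $a(t)/\Lambda\to x(t)$ in probability for every $t<T^*$, and the process is finished at every fixed time $t>T^*$.
\item If $I(\infty)=\infty$ and $\start=O(\threshold)$, let $T_n=I(\log(np))/\log k$. Then a.a.s.\ $a((1-\zeta)T_n)=o(1/p)$, and the process is finished at time $(1+\zeta)T_n$.
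\end{enumerate}
\end{theorem}

So normalization in bounded time holds precisely for the distributions in Theorem~\ref{thm:class} with $I(\infty)<\infty$. These include all gamma, Weibull and log-normal distributions. For exponential delays of mean one, $y=x*F$ satisfies $y'=x-y$, which gives the explicit value
\[
T^*=\int_0^\infty\frac{dy}{x_0-y+y^k/k}.
\]
The test $I(\infty)<\infty$ is known from explosion of heavy-tailed branching random walks~\cite{ADGO}. Sums analogous to $T_n$ describe weighted distances in scale-free graphs~\cite{AK}.

Finally, the same method sharpens the description of the chaotic case. With independent Poisson variables, let
\[
A_0=\frac{\log(np)}{\chi p},\qquad \rho_0=\max_{y\ge0}\Pr\big[\Po((1-\tau)y)-\Po(\gamma\tau y)\ge k\big].
\]

\begin{theorem}\label{thm:sync}
Let $\Phi\equiv1$, $\tau>1/(1+\gamma)$ and $1/n\ll p\ll n^{-1/k}$.
\begin{enumerate}[(i)]
\item If $(1+\eps)\threshold\le\start=o(n)$, then a.a.s.\ $(1-\zeta)A_0\le a^*\le\rho_0n+o(n)$.
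\item Assume $\threshold\gg\log^2(np)$. For every $C_1$ there is $C_2$ such that for every target $A=A(n)$ with $(1+\zeta)A_0\le A\le\rho_0n$, some $\start\in[C_1\threshold,C_2\threshold]$ gives $a^*=(1+o(1))A$ a.a.s.
\end{enumerate}
\end{theorem}

Theorem~1(ii) of~\cite{ELMPS} covers the targets $(\log n)/p\ll A\ll n$, provided that $np\gg\log n$ and $\start\ge(\log n)^{2+\eps}$. By (i), both ends of our range have the best possible constant.

\subsection{Outline}

The activation times depend on the graph in a complicated way, and we do not try to follow them. Instead we use that a vertex which turned active earlier has had more time to deliver its signals. The signals delivered by a given time are therefore described by a monotone function, which we call a profile. Up to a small error there are few profiles, so concentration holds for all of them at once.

In Section~\ref{sec:prelim} we deduce that the active fraction is the probability that a random walk is seen at height at least $k$, when it is observed only on a certain set (Theorem~\ref{thm:lln}). Gaps in this set can only come from atoms of $\Phi$. Section~\ref{sec:async} studies these gaps and the speed of the process, and proves Theorems~\ref{thm:size}--\ref{thm:time}. Section~\ref{sec:sync} proves Theorem~\ref{thm:sync}.

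\section{Preliminaries and Definitions}\label{sec:prelim}

In this section $F$ may depend on $n$ unless we say otherwise. We put
\[
d=np,\qquad \hat p=(1-\tau+\gamma\tau)p\le 1,\qquad \beta=\beta^+=\frac{1-\tau}{1-\tau+\gamma\tau},\qquad\beta^-=1-\beta .
\]
The three cases of Theorem~\ref{thm:class} are $\beta>1/2$, $\beta=1/2$ and $\beta<1/2$. Since $1/(p\Lambda)=((1-\tau)^kd/(k-1)!)^{1/(k-1)}$, we have
\begin{equation}\label{eq:scales}
d^{1/k}\ll 1/(p\Lambda)\le d .
\end{equation}

\subsection{Formal definition of the process}

As in~\cite{JLTV,ELMPS}, we attach the randomness to the order of activation. Let $\Psi_1,\dots,\Psi_n\in\{\pm1\}$ be signs with $\Pr[\Psi_i=-1]=\tau$, and let $U_{iv}$, for $i,v\in[n]$, be uniform on $(0,1)$, all independent. Set $p_i=p$ if $\Psi_i=1$ and $p_i=\gamma p$ otherwise.

The $i$-th vertex to turn active, with ties broken by label, gets the sign $\Psi_i$. It has an edge to $v$ if $U_{iv}<p_i$, and the delay of this edge is $Q(U_{iv}/p_i)$. The sign and the outgoing edges of a vertex play no role before it is active, so this gives the correct distribution. Loops have no effect. Let $t_i$ be the $i$-th activation time, with $t_i=\infty$ for $i>a^*$.

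A \emph{profile} is a non-increasing function $f\colon[n]\to[0,1]$ that is constant on $[\start]$. Its \emph{mass} is $|f|=\sum_if(i)$, and its \emph{load} is $\|f\|=\hat p|f|$. A \emph{chain} is a set of profiles that is totally ordered pointwise. Define
\[
S_v^\pm(f)=|\{i:\Psi_i=\pm1,\ U_{iv}\le p_if(i)\}|,\qquad Z_v(f)=S_v^+(f)-S_v^-(f).
\]
The process generates the chain given by $f_t(i)=F(t-t_i)$ and $f_\infty=\one_{[a^*]}$. Almost surely, $S^\pm_v(f_t)$ are the numbers of signals of either sign that have reached $v$ by time $t$. Hence, for $v>\start$ and $t\le\infty$,
\begin{equation}\label{eq:active}
v\text{ is active at time }t\iff Z_v(f_s)\ge k\text{ for some }s\le t .
\end{equation}
We write $\lambda(t)=\|f_t\|$ and $R_t=\{\lambda(s):0\le s\le t\}$. The function $\lambda$ is non-decreasing and right-continuous, and $\lambda(0)=0$. Set $a(t)=0$ for $t<0$. Then $|f_t|=(a*F)(t)$, and since $F(0)=0$ we have, for $t,r\ge0$,
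\begin{equation}\label{eq:mass}
a(t)F(r)\le|f_{t+r}|\le a(t-)+a((t+r)-)F(r).
\end{equation}

\subsection{General properties of the process}

By Hoeffding's inequality, a.a.s.\ the number of inhibitory indices in $[s]$ is within $\sqrt{s\log s}$ of $\tau s$ for all $s\ge\start$. \emph{Except in Lemma~\ref{lem:target}, we fix signs with this property.} The families $(S^\pm_v(f))_f$ are then independent and identically distributed over $v$. Probabilities and expectations involving a profile always treat that profile as deterministic.

Every profile can be written as $\sum_{s\ge\start}w_s\one_{[s]}$ with $w_s\ge0$ and $\sum w_s\le1$. Therefore, uniformly in $f$,
\begin{equation}\label{eq:means}
\EE S_v^\pm(f)=(1+O(\start^{-1/3}))\beta^\pm\|f\|,\qquad \max_ip_if(i)=O(\|f\|/\start).
\end{equation}
Moreover $\sum w_s\sqrt s\le\sqrt{|f|}$ by Cauchy--Schwarz, so
\begin{equation}\label{eq:drift}
\EE Z_v(f)=O\big(\sqrt{\|f\|\,p\log n}\big)\qquad\text{if }\beta=1/2 .
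\end{equation}

We will use Poisson approximation in the following form. The single point $U_{iv}$, restricted to an interval of length $q$, can be coupled with a rate-one Poisson process on that interval so that the two differ with probability at most $q^2$. We also need two standard tail estimates.

\begin{lemma}\label{lem:ld}
Let $S$ and $S'$ be independent, and let $j\ge0$ be a fixed integer.
\begin{enumerate}[(i)]
\item If $S,S'$ are binomial with means $\nu\ge\nu'>0$, then $\Pr[S-S'\le j]\le(\nu/\nu')^{j/2}e^{-(\sqrt\nu-\sqrt{\nu'})^2}$.
\item Suppose that $S,S'$ are Poisson, or binomial with success probability $o(1)$, with means $(1-\tau+o(1))y$ and $(\gamma\tau+o(1))y$, where $y\to\infty$. Then $\Pr[S-S'=j]\ge e^{-(\chi+o(1))y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use Markov's inequality and $\EE\theta^{S'-S}\le\exp(\nu(\theta^{-1}-1)+\nu'(\theta-1))$ with $\theta=\sqrt{\nu/\nu'}$. For (ii), let $b=\lfloor y\sqrt{(1-\tau)\gamma\tau}\rfloor$. By Stirling's formula,
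\[
\Pr[S=b+j]\Pr[S'=b]=\exp\big(-(1-\tau+\gamma\tau)y+2b+o(y)\big)=e^{-(\chi+o(1))y}.\qedhere
\]
\end{proof}

The next lemma allows us to substitute profiles that depend on the process. Its proof is a bracketing argument of the kind used for empirical processes~\cite{VW}.

\begin{lemma}\label{lem:uniform}
Let $H=H(n)\ge1$ and $L=L(n)\in\mathbb N$ satisfy $HL^3=o(n)$, and let $B=B(n)\subseteq\mathbb Z^{2L}$. For a tuple $\mathbf g=(g_1,\dots,g_L)$ of profiles, let $B_v(\mathbf g)$ be the event that $(S_v^+(g_j),S_v^-(g_j))_{j\le L}\in B$. Then a.a.s., uniformly over all tuples with loads at most $H$,
\[
|\{v>\start:B_v(\mathbf g)\}|=(n-\start)\Pr[B_1(\mathbf g)]+o(n).
\]
\end{lemma}
\begin{proof}
Let $\eta=(HL^3/n)^{1/10}$ and $\xi=\eta/(L\hat pn)$. Round the values of a profile $g$ down to multiples of $\xi$ to get $\underline g$, and let $\overline g=\min\{1,\underline g+\xi\}$. If $\|g\|\le H$, then $\underline g/\xi$ is a partition of an integer that is at most $HLn/\eta$. The integers up to $N$ have $e^{O(\sqrt N)}$ partitions in total~\cite{HR}. So the number of rounded tuples is
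\[
\exp\big(O(L\sqrt{HLn/\eta})\big)=\exp\big(O(\eta^{9/2}n)\big).
\]
Call $v$ \emph{exceptional} for a rounded tuple if $p_i\underline g_j(i)<U_{iv}\le p_i\overline g_j(i)$ for some $i,j$. This has probability at most $L\xi\sum_ip_i=O(\eta)$.

For each rounded tuple, consider the number of exceptional $v>\start$ and the number of $v>\start$ satisfying $B_v(\underline{\mathbf g})$. By Hoeffding's inequality, each deviates from its mean by more than $\eta n$ with probability at most $2e^{-2\eta^2n}$. As $n^{-1/10}\le\eta=o(1)$, a.a.s.\ no such deviation occurs for any rounded tuple. The events $B_v(\mathbf g)$ and $B_v(\underline{\mathbf g})$ agree unless $v$ is exceptional, so the claim holds with error $O(\eta n)$.
\end{proof}

Let $P^+$ and $P^-$ be independent Poisson processes of rates $\beta^+$ and $\beta^-$, and let $W=P^+-P^-$. This is a continuous-time version of the walk in~\cite{ELMPS}. For a set $R\subseteq[0,\infty)$ put
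\[
h(R)=\Pr[W(y)\ge k\text{ for some }y\in R].
\]
The gambler's ruin formula gives $h([0,\infty))=\rho$. From now on let $K=\start^{1/20}$.

\begin{theorem}\label{thm:lln}
A.a.s., uniformly in $t\in[0,\infty]$, we have $a(t)\ge\start+(n-\start)h(R_t\cap[0,K])-o(n)$, and
\[
a(t)=\start+(n-\start)h(R_t)+o(n)\qquad\text{if $\beta\ne1/2$ or $\lambda(t)\le K$.}
\]
\end{theorem}
\begin{proof}
For a chain $\cC$, let $N(\cC)$ be the number of $v>\start$ with $Z_v(f)\ge k$ for some $f\in\cC$, and let $h(\cC)=h(\{\|f\|:f\in\cC\})$. By \eqref{eq:active}, it suffices to prove that a.a.s.
\begin{equation}\label{eq:chain}
N(\cC)=(n-\start)h(\cC)+o(n)
\end{equation}
uniformly over all chains with loads at most $K$, and over all chains if $\beta\neq1/2$. Let $L=\lceil\start^{1/5}\rceil$, so that $KL^3=o(n)$.

\emph{Short chains.} Consider a chain of at most $2L$ profiles with loads at most $K$, and let $g$ be the largest of them. Replace each $U_{iv}$ by a Poisson process on $[0,p_ig(i)]$. By \eqref{eq:means}, the total error probability for a given $v$ is $O(K^2/\start)$. The variables $S^\pm_v(f)$ then have the joint distribution of two independent rate-one Poisson processes evaluated at the points $\EE S_v^\pm(f)$. Moving these points to $\beta^\pm\|f\|$ changes some value with probability $O(LK\start^{-1/3})=o(1)$. So $(S_v^\pm(f))_f$ is within $o(1)$ of $(P^\pm(\|f\|))_f$ in total variation. Lemma~\ref{lem:uniform} now gives \eqref{eq:chain} for these chains.

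\emph{Loads at most $K$.} Partition $[0,K]$ into $L$ intervals of equal length. For each interval that contains a load of $\cC$, take the pointwise infimum $g$ and supremum $g'$ of the corresponding profiles. Together these form a short chain $\cC'$.

If $S_v^++S_v^-$ increases by at most one from $g$ to $g'$, then $Z_v(f)\in\{Z_v(g),Z_v(g')\}$ for all $g\le f\le g'$. The probability of a larger increase for one of the pairs is at most $K^2/L+o(1)=o(1)$. By Lemma~\ref{lem:uniform}, $N(\cC)\le N(\cC')+o(n)$. The same reasoning for $W$ gives $h(\cC)\le h(\cC')+o(1)$.

The finitely many loads of $\cC'$ are limits of loads of $\cC$, and $W$ is almost surely constant near each of them. So there is a short chain $\cC''\subseteq\cC$ with $h(\cC'')\ge h(\cC')-1/n$. The three values of $h$ thus agree up to $o(1)$, and \eqref{eq:chain} follows from $N(\cC'')\le N(\cC)\le N(\cC')+o(n)$.

\emph{Large loads.} Let $\beta\ne1/2$, and fix $\theta>1$ with $\theta^4\min\{\beta^+,\beta^-\}<\max\{\beta^+,\beta^-\}$. Split the profiles of $\cC$ with load above $K$ into $O(\log n)$ groups with loads in $(y,\theta y]$, where $y=K,\theta K,\theta^2K,\dots$. For each nonempty group, round its infimum down to $\underline g$ and its supremum up to $\overline g$, using the values $0$ and $\theta^{-i}$ with $0\le i\le\lceil\log_\theta n\rceil$. Then
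\[
y/\theta-1\le\|\underline g\|\le\|\overline g\|\le\theta^2y+1 .
\]
For $\beta<1/2$, call $v$ \emph{bad} if $S_v^+(\overline g)\ge S_v^-(\underline g)$. For $\beta>1/2$, call $v$ bad if $S_v^+(\underline g)<S_v^-(\overline g)+k$. By \eqref{eq:means} and Chebyshev's inequality, $v$ is bad with probability $O(1/y)$.

There are only $\exp(O(\log^2n))$ pairs of rounded profiles. By Hoeffding's inequality, a.a.s.\ none of them has $n^{2/3}$ more bad vertices than expected. Summing over the groups, every chain has $O(n/K+n^{2/3}\log n)=o(n)$ bad vertices.

Hence for $\beta<1/2$ the profiles of load above $K$ contribute $o(n)$ to $N(\cC)$. For $\beta>1/2$ a single such profile forces $N(\cC)=n-\start-o(n)$. The corresponding statements for $h$ follow from the strong law of large numbers for $W$. This proves \eqref{eq:chain}.
\end{proof}

\subsection{Phases of percolation}

Theorem~\ref{thm:lln} has an error of $o(n)$, so the initial phase needs a separate estimate. Put
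\[
\mu(y)=\frac{n((1-\tau)py)^k}{k!}=\frac{y^k}{k\Lambda^{k-1}},\qquad z(t)=\start+\mu(|f_t|).
\]
By \eqref{eq:range} and the weighted inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\start+\mu(y)\ge(1+\eps)^{1-1/k}\,y\qquad\text{for all }y\ge0 .
\end{equation}

\begin{lemma}\label{lem:initial}
For every $\eta>0$ there is $\delta\in(0,1)$ such that a.a.s.\ $a(t)\in(1\pm\eta)z(t)$ for all $t\in[0,\infty]$ with $\min\{a(t),z(t)\}\le\delta/p$.
\end{lemma}
\begin{proof}
Let $\delta$ be small. Implicit constants below do not depend on it. We may assume $\start\le\delta/p$, so $\start=o(n)$. Let $\start\le s\le3\delta/p$ be an integer and let $f$ be a profile supported on $[s]$. Let $Y^+(f)$ count the $v>\start$ with $S_v^+(f)\ge k$, and let $Y_s^-(f)$ count those among them with $S_v^-(\one_{[s]})=0$. Both counts are monotone in $f$.

Put $\nu=\EE S_v^+(f)\le3\delta$. Summing over the $k$-sets of excitatory indices gives
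\begin{equation}\label{eq:small}
(1-\nu)\frac{(\nu-kpf(1))^k}{k!}\le\Pr[S_v^+(f)\ge k]\le\frac{\nu^k}{k!}.
\end{equation}
Independently, $S_v^-(\one_{[s]})=0$ with probability at least $1-\gamma ps$. By \eqref{eq:means}, both counts are binomial with mean $(1+O(\delta))\mu(|f|)$.

Define $y_s$ by $\mu(y_s)=2s$. We claim that a.a.s., for all such $s$ and $f$ with $|f|\le y_s$,
\begin{equation}\label{eq:Y}
Y^+(f)=\mu(|f|)+O(\delta s),\qquad Y_s^-(f)=\mu(|f|)+O(\delta s).
\end{equation}
Round $f$ down and up on $[s]$ as in Lemma~\ref{lem:uniform}, now with step $\delta y_s/s$. This changes $|f|$ by at most $\delta y_s$, and hence $\mu(|f|)$ by $O(\delta s)$. There are $\exp(O(\sqrt{s/\delta}))$ rounded profiles. For each of them the counts have mean $O(s)$, so by the Chernoff bound they deviate by $\delta s$ with probability $\exp(-\Omega(\delta^2s))$. A union bound over these profiles and over $s\ge\start$, together with monotonicity, proves \eqref{eq:Y}.

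Suppose that $s=a(t)\le3\delta/p$. Then $f_t$ is supported on $[s]$, and \eqref{eq:active} gives
\[
\start+Y_s^-(f_t)\le s\le\start+Y^+(f_t).
\]
If $|f_t|>y_s$, we could scale $f_t$ down to mass $y_s$ and get $s\ge(2-O(\delta))s$, which is false. So \eqref{eq:Y} applies, and $s=z(t)+O(\delta s)$ as required.

It remains to show that $z(t)\le\delta/p$ implies $a(t)\le3\delta/p$. Let $s=\lceil2z(t)\rceil\le3\delta/p$, and suppose that $t'\le t$ is the first time with $a(t')>s$. Since $F(0)=0$, the profile $f_{t'}$ is supported on $[s]$. Also $|f_{t'}|\le|f_t|\le y_s$. Hence $a(t')\le\start+Y^+(f_{t'})\le z(t)+O(\delta s)<s$, a contradiction.
\end{proof}

The following lemma leads from the initial phase to the end phase. Part (iii) is the origin of the value $2m$ in Theorem~\ref{thm:class}.

\begin{lemma}\label{lem:ignite}
For all constants $c,C>0$ there is $c'>0$ such that a.a.s.\ the following holds.
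\begin{enumerate}[(i)]
\item Every $t\le\infty$ with $c\le\lambda(t)\le C$ satisfies $a(t)\ge c'n$.
\item $\lambda(\infty)=\hat pa^*>C$.
\item If $F$ and $r>m$ are fixed, then every $t$ with $a(t)\ge c/p$ satisfies $\lambda(t+2r)>C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:lln}, since $h(\{y\})\ge e^{-y}(\beta y)^k/k!$.

For (ii), apply Lemma~\ref{lem:initial} at $t=\infty$. If $a^*\le\delta/p$, then \eqref{eq:amgm} gives $a^*\ge(1-\eta)(1+\eps)^{1-1/k}a^*$, which is false for small $\eta$. So $\lambda(\infty)$ is bounded away from zero. If it were at most $C$, then (i) would give $\lambda(\infty)=\Omega(d)$, although $d\to\infty$.

In (iii), $\lambda(t+r)$ is bounded away from zero by \eqref{eq:mass}. If it exceeds $C$ we are done. Otherwise $a(t+r)=\Omega(n)$ by (i), and \eqref{eq:mass} gives $\lambda(t+2r)=\Omega(d)$.
\end{proof}

\section{Asynchronous Bootstrap Percolation}\label{sec:async}

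\subsection{The final size -- proof of Theorem~\ref{thm:size}}

We begin with (ii). The upper bound is trivial for $\beta=1/2$. For $\beta<1/2$ it follows from Theorem~\ref{thm:lln} and $h\le\rho$. If $\Phi$ has no atoms, then $\lambda$ is continuous, so $R_\infty=[0,\lambda(\infty)]$. By Lemma~\ref{lem:ignite}(ii), this set a.a.s.\ contains $[0,C]$ for any fixed $C$. As $h([0,C])\to\rho$ for $C\to\infty$, Theorem~\ref{thm:lln} gives \eqref{eq:norm}.

Now let $\beta>1/2$. Then $h(\{y\})\to1$ as $y\to\infty$, so the same two results give $a^*=n-o(n)$.

Suppose that $\chi d\ge(1+\zeta)\log n$, and let $s=\max\{\start,\lceil(1-\eta)n\rceil\}$ for a small constant $\eta$. If $a^*\ge s$, then every vertex $v$ that stays inactive satisfies $S_v^+(\one_{[s]})-S_v^-(\one_{[n]})<k$. By Lemma~\ref{lem:ld}(i), this event has probability at most $e^{-(\chi-O(\eta))d}=o(1/n)$. So a.a.s.\ $a^*=n$.

Suppose finally that $\chi d\le(1-\zeta)\log n$ and $\start\le n/2$. We find a vertex that no profile can activate. Fix a large integer $M$ and cut $[n]$ into $M$ consecutive blocks of nearly equal length. We may assume that each block has $(\tau+o(1))n/M$ inhibitory indices, as this holds a.a.s. For a vertex $v$ and $j,l\in[M]$, let $N^\pm(j,l)$ be the number of indices $i$ in block $j$ with $\Psi_i=\pm1$ and $(l-1)/M<U_{iv}/p_i\le l/M$. Call $v$ \emph{shielded} if
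\[
N^+(j,l)=\begin{cases}0&\text{when }\min\{j,l\}=1,\\ N^-(j-1,l-1)&\text{otherwise.}\end{cases}
\]
For such a vertex, the excitatory indices $i$ with $U_{iv}\le p_i$ can be matched injectively to inhibitory indices $i'<i$ with $U_{i'v}/p_{i'}\le U_{iv}/p_i$. Profiles are non-increasing, so a profile that counts $i$ also counts $i'$. Thus $Z_v(f)\le0$ for every profile $f$.

The variables $N^\pm(j,l)$ are within $O(np^2)=O(\log^2n/n)$ in total variation of independent Poisson variables. By Lemma~\ref{lem:ld}(ii) with $y=d/M^2$, a vertex is shielded with probability at least
\[
e^{-(\chi+2/M+o(1))d}-O(\log^2n/n)\ge n^{-1+\zeta/2}
\]
if $M$ is large. These events are independent, so a.a.s.\ some $v>\start$ is shielded, and then $a^*<n$. \qed

\subsection{End phase -- proof of Theorem~\ref{thm:class}}

The condition in Theorem~\ref{thm:class}(iii) implies the following statement:
\begin{equation}\label{eq:cond}
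\text{for every $\xi>0$ there is $y>2m$ such that $\Pr[\Phi=x]\le\xi F(x)$ for all $x\le y$.}
\end{equation}
This is immediate for $m=0$. For $m>0$, note that $F(2m)>0$ and that an atom in $(2m,y]$ has mass at most $F(y)-F(2m)$, which tends to $0$ as $y\downarrow2m$.

We prove sufficiency in a form that also controls the time.

\begin{lemma}\label{lem:end}
Let $F$ be fixed and satisfy the condition in the relevant part of Theorem~\ref{thm:class}. If $\beta=1/2$, assume $p\ll1/\log n$. Fix $c>0$ and $r>m$, and let $\sigma$ be the first time with $a(\sigma)>c/p$. Then a.a.s.\ $\sigma<\infty$ and $a(\sigma+2r)=\start+\rho(n-\start)+o(n)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ignite}, a.a.s.\ $\sigma<\infty$ and $\lambda(\sigma+2r)>C$, for any fixed $C$. By Theorem~\ref{thm:size}, only the lower bound on $a(\sigma+2r)$ needs proof. For $\beta>1/2$ it follows at once from Theorem~\ref{thm:lln}.

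\emph{The case $\beta<1/2$.} Fix $C,\eta>0$. Let $\xi$ be small, take $y$ from \eqref{eq:cond}, and fix $r'$ with $m<r'<y/2$. Separating the indices with $t-t_i\le y$ from the others, we get
\[
\lambda(t)-\lambda(t-)=\hat p\sum_i\big(F(t-t_i)-F((t-t_i)-)\big)\le\xi\lambda(t)+\hat p\,a(t-y).
\]
If $\hat p\,a(t-y)\ge\xi$, then Lemma~\ref{lem:ignite}(iii) gives $\lambda(t-)\ge\lambda(t-y+2r')>C$. So a.a.s.\ every jump with $\lambda(t-)\le C$ has size at most $\xi(C+1)/(1-\xi)$, which is at most $\eta$ for small $\xi$.

It follows that $R_{\sigma+2r}$ meets $[u,u+\eta]$ for every $u\in[0,C]$. After $W$ first hits $k$, it stays there for time $\eta$ with probability $e^{-\eta}$. Hence $h(R_{\sigma+2r})\ge e^{-\eta}h([0,C])$. This is arbitrarily close to $\rho$, and Theorem~\ref{thm:lln} applies.

\emph{The case $\beta=1/2$.} We claim that for every $L$ there is $B>1$ such that, for large $n$, all profiles $g_1\le\dots\le g_L$ with $\|g_1\|\ge B$ and $\|g_{j+1}\|\ge B\|g_j\|$ satisfy
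\begin{equation}\label{eq:clt}
\Pr[Z_v(g_j)<k\text{ for all }j]\le\tfrac32\,2^{-L}.
\end{equation}
Otherwise take counterexamples with $B\to\infty$ and $n\to\infty$. The vector $(Z_v(g_j)/\sqrt{\|g_j\|})_j$ is a sum over $i$ of independent vectors of length $o(1)$. Its mean is $o(1)$ by \eqref{eq:drift}. For $j\le l$,
\[
\mathrm{Cov}(Z_v(g_j),Z_v(g_l))=\sum_ip_ig_j(i)(1-p_ig_l(i))=(1+o(1))\|g_j\| ,
\]
so its covariance matrix tends to the identity. By the central limit theorem, the probability in \eqref{eq:clt} tends to $2^{-L}$. This contradiction proves the claim.

Since $\hat pn=o(n)$, Lemma~\ref{lem:uniform} applies for fixed $L$ to profiles of any load. By \eqref{eq:mass}, $\lambda(\sigma+r)$ is bounded away from zero. Using Lemma~\ref{lem:ignite}(i) if it is at most $B$, and \eqref{eq:clt} with $L=1$ otherwise, we get a.a.s.\ $a(\sigma+r)\ge c'n$ for a constant $c'>0$.

For $0<u\le c'$ let $\sigma_u\le\sigma+r$ be the first time with at least $un$ active vertices. For $m<x\le r$, \eqref{eq:mass} gives
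\[
0<uF(x)\le|f_{\sigma_u+x}|/n\le u+F(x).
\]
By assumption $F(x)\to0$ as $x\downarrow m$. Given $L$ and the corresponding $B$, we can therefore choose constants $(u_j,x_j)$, for $j=L,\dots,1$ in turn, with $B(u_j+F(x_j))\le u_{j+1}F(x_{j+1})$. The profiles at the times $\sigma_{u_j}+x_j\le\sigma+2r$ then satisfy the hypotheses of \eqref{eq:clt}. By Lemma~\ref{lem:uniform}, a.a.s.\ $a(\sigma+2r)\ge(1-2^{1-L})n$. As $L$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Sufficiency follows from Lemma~\ref{lem:end} and Theorem~\ref{thm:size}. For necessity with $m>0$ we take $p=(\log n)/n$ and $\start=\lceil1/p\rceil$, which satisfy \eqref{eq:range} by \eqref{eq:scales}. Every vertex outside the starting set is activated at time $m$ or later, so
\begin{equation}\label{eq:seeds}
\lambda(t)=\hat p\,\start F(t)\quad\text{for }t<2m,\qquad\text{where }\hat p\,\start=\Theta(1).
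\end{equation}

Let $\beta=1/2$ and $\Pr[\Phi=m]>0$, which forces $m>0$. By \eqref{eq:seeds} and Lemma~\ref{lem:ignite}(i), a.a.s.\ $a(m)=\Omega(n)$. Then $\lambda(2m)=\Omega(d)$ by \eqref{eq:mass}. So $R_\infty\subseteq[0,C]\cup[c\hat pn,\hat pn]$ for some constants $c,C>0$. With probability $e^{-C}$ the walk $W$ does not move on $[0,C]$. Given this, by Donsker's theorem, it is negative throughout $[c\hat pn,\hat pn]$ with probability bounded away from zero. As $\hat pn\le K$, Theorem~\ref{thm:lln} shows that $\Omega(n)$ vertices stay inactive.

Now let $\beta<1/2$. Suppose that a set $R$ misses an interval $(y,y+\eta)$ with $0\le y\le C$. Consider the event that $W$ does not move on $[0,y]$, makes exactly $k$ steps up and then one step down in $(y,y+\eta)$, and never returns to $k$. Its probability is at least some $c=c(C,\eta)>0$, so $h(R)\le\rho-c$. By Theorem~\ref{thm:lln}, it therefore suffices to choose $p$ and $\start\le n/2$ so that $\lambda$ has a jump of size $\Omega(1)$ starting from a height $O(1)$.

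If $m>0$ and $x\in[m,2m]$ is an atom, then $\lambda(x-)=O(1)$ by \eqref{eq:seeds}. The jump at $x$ is at least $\hat p\,\start\Pr[\Phi=x]=\Omega(1)$.

If $m=0$ and the condition fails, there are $\xi>0$ and $x_j\downarrow0$ with $\Pr[\Phi=x_j]\ge\xi F(x_j)$. Here $0<F(x_j)\to0$. Let $j=j(n)\to\infty$ so slowly that $1/F(x_j)\le\log n$. Take $p=1/(nF(x_j))$ and $\start=\lfloor n/2\rfloor$. Then \eqref{eq:range} holds, and $\lambda(x_j)\le\hat pnF(x_j)=O(1)$. The jump at $x_j$ is at least $\hat p\,\start\,\xi F(x_j)=\Omega(1)$.
\end{proof}

\subsection{The speed of percolation -- proof of Theorem~\ref{thm:time}}

Write $X(t)=a(t)/\Lambda$, so that $z(t)/\Lambda=X(0)+(X*F)(t)^k/k$. Fix $\eta\le1/2$ with $(1-\eta)^2(1+\eps)^{1-1/k}>1$. Take $\delta$ from Lemma~\ref{lem:initial}, and assume the conclusion of that lemma. Let $\sigma$ be the first time with $a(\sigma)>\delta/p$. By Theorem~\ref{thm:class}, Lemma~\ref{lem:end} applies, so the final level is reached by time $\sigma+2r$ for any fixed $r>m$.

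\emph{Upper bounds.} By \eqref{eq:mass}, whenever $t+u<\sigma$ we have
\begin{equation}\label{eq:grow}
X(t+u)\ge(1-\eta)\big(X(0)+(F(u)X(t))^k/k\big).
\end{equation}
Choose $u$ with $F(u)^k\ge1-\eta$. By \eqref{eq:amgm}, until time $\sigma$ the function $X$ grows by a fixed factor greater than one in each period of length $u$. Also $X(0)\ge1/2$. So for every $M$ there is a time $T_M$, depending only on $M,\eps,k,\Phi$, such that $\sigma\le T_M$ or $X(T_M)\ge M$.

Next fix $\ell\in(1,k)$ and $b\ge1$, and put $s_j=b\ell^j$. Choose $D\ge1$ with $k(D-1)-\ell D\ge\log(2k)$. If $X(t)\ge e^{Ds_j}$ and $t'=t+Q(e^{-s_j})<\sigma$, then \eqref{eq:grow} gives
\[
X(t')\ge e^{k(D-1)s_j}/(2k)\ge e^{Ds_{j+1}} .
\]
By \eqref{eq:scales} we have $X\le d$ before time $\sigma$. Iterating, and using that $Q(e^{-s})$ is non-increasing in $s$, we obtain
\begin{equation}\label{eq:speed}
X(t)\ge e^{Db\ell}\quad\Longrightarrow\quad\sigma\le t+\sum_{j\ge1:\ s_j\le\log d}Q(e^{-s_j})\le t+\frac{I(\log d)-I(b)}{\log\ell}.
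\end{equation}
Thus $\sigma\le I(\log d)/\log\ell+O(1)$. This proves the first statement of (i). Taking $\ell$ close to $k$ gives the upper bound in (ii).

\emph{The lower bound in (ii).} Now fix $\ell>k$ and a large constant $b$, and again put $s_j=b\ell^j$. Let $\sigma_j$ be the first time with $X>e^{s_j}$, and let $J$ be the largest index with $s_J\le(\log d)/k$. We claim that $\sigma_{j+1}\ge\sigma_j+Q(e^{-s_{j+1}})$ for $0\le j<J$.

Otherwise $t=\sigma_{j+1}$ satisfies $F(t-\sigma_j)<e^{-s_{j+1}}$, and \eqref{eq:mass} gives $|f_t|/\Lambda\le e^{s_j}+1$. As $X(0)=O(1)$ and $b$ is large,
\[
z(t)/\Lambda\le X(0)+(e^{s_j}+1)^k\le e^{s_{j+1}}/2\le d^{1/k}.
\]
By \eqref{eq:scales}, Lemma~\ref{lem:initial} applies and gives $X(t)\le e^{s_{j+1}}$, a contradiction. Hence
\[
\sigma_J\ge\sum_{j=1}^JQ(e^{-s_j})\ge\frac{I(s_{J+1})-I(s_1)}{\log\ell}\ge\frac{I(\log d)}{\log\ell}-O(1).
\]
Before time $\sigma_J$ at most $\Lambda d^{1/k}=o(1/p)$ vertices are active. Taking $\ell$ close to $k$ completes the proof of (ii).

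\emph{The limit in (i).} Assume $I(\infty)<\infty$ and $X(0)\to x_0$. Let $x^{(0)}=x_0$ and $x^{(j+1)}=x_0+(x^{(j)}*F)^k/k$. These functions are bounded and non-decreasing in $t$, and they increase with $j$ to the minimal solution $x$. By induction and Lemma~\ref{lem:initial} with arbitrarily small $\eta$, for every fixed $j$ we have a.a.s.\ $X\ge x^{(j)}-o(1)$ uniformly on $[0,\infty)$. At times not covered by the lemma, this bound is trivial by \eqref{eq:scales}.

So for $t>T^*$ we have $X(t)\to\infty$ in probability. Then \eqref{eq:speed} with arbitrarily large $b$ gives a.a.s.\ $\sigma\le t+o(1)$. The assumption $I(\infty)<\infty$ forces $m=0$, so $r$ can be arbitrarily small. Hence the process is finished at every fixed time after $T^*$.

For $t<T^*$ it remains to bound $X(t)$ from above. As $\Phi>0$, there is $M>0$ with $(x(t)+1)^{k-1}\EE e^{-M\Phi}\le1/2$. For $\xi\in(0,1)$ and $0\le s\le t$ let $\bar x(s)=x(s)+\xi e^{M(s-t)}$. By the mean value theorem,
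\[
x_0+(\bar x*F)(s)^k/k\le x(s)+\tfrac12\xi e^{M(s-t)}\le\bar x(s)-\tfrac12\xi e^{-Mt}.
\]
Suppose that $X>\bar x$ somewhere on $[0,t]$. There is a first such time $s$, because $X$ is a right-continuous step function and $\bar x$ is non-decreasing. The value $(X*F)(s)$ involves only earlier times, so $z(s)/\Lambda\le\bar x(s)-\xi e^{-Mt}/2+o(1)$. Lemma~\ref{lem:initial} with small enough $\eta$ then gives $X(s)\le\bar x(s)$, a contradiction. So a.a.s.\ $X(t)\le x(t)+\xi$, and $X(t)\to x(t)$ in probability. Since the process is finished at time $T$ and $\Lambda=o(n)$, this also shows $T^*\le T$. \qed

\section{Synchronous Bootstrap Percolation}\label{sec:sync}

In this section $\Phi\equiv1$, $\beta<1/2$ and $p\ll n^{-1/k}$. Time is an integer, and $f_{t+1}=\one_{[a(t)]}$.

\subsection{Initial phases}

We first steer the process to a prescribed size. The scheme is that of~\cite{ELMPS}: control the propagation of errors along the expected trajectory, and apply the intermediate value theorem.

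\begin{lemma}\label{lem:target}
Assume $\Lambda\gg\log^2d$ and fix $D\ge2k^2$. For every sequence $G$ with $G=\Omega(1/p)$ and $G=o(n)$, there are integers $\ell=\ell(n)$ and $\start\in[D\Lambda,kD^k\Lambda+1]$ such that a.a.s.\ $a(\ell)=(1+o(1))G$.
\end{lemma}
\begin{proof}
For real $x_0\ge D$ define $x_{t+1}=x_0+x_t^k/k$. Then $2kx_t\le x_{t+1}\le x_t^k$ and $x_{t+1}/k\ge(x_t/k)^k$. Therefore $(x_0/k)^{k^t}\le x_t\le x_0^{k^t}$.

Let $\ell$ be the largest integer with $D^{k^\ell}\le G/\Lambda$. By \eqref{eq:scales}, $1\ll G/\Lambda\le d^2$, so $\ell\ge1$ and $k^\ell=O(\log d)$. We have $x_\ell\le G/\Lambda$ for $x_0=D$, and $x_\ell>G/\Lambda$ for $x_0=kD^k$. Choose $x_0$ between these values with $x_\ell=G/\Lambda$. Put $\hat a_t=\Lambda x_t$ and $\start=\lceil\hat a_0\rceil$, so that $\hat a_{t+1}=\hat a_0+\mu(\hat a_t)$.

Let $\omega\to\infty$ so slowly that $\omega k^\ell/\sqrt\Lambda\to0$. For a large constant $C$ define
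\[
\xi_t=\omega(t+1)/\sqrt\Lambda,\qquad e_0=1/\Lambda,\qquad e_{t+1}=ke_t+C(\xi_t+p\hat a_t).
\]
Since $\hat a_{t+1}\ge2k\hat a_t$, summing this recursion gives $e_\ell=O(\omega k^\ell/\sqrt\Lambda+p\hat a_{\ell-1})$. This is $o(1)$, because $(p\hat a_{\ell-1})^k=O(G/n)$. So it suffices to show that a.a.s.
\begin{equation}\label{eq:track}
|\log(a(t)/\hat a_t)|\le e_t\qquad\text{for all }t\le\ell .
\end{equation}

This holds for $t=0$. For $t<\ell$, let $s^-\le s^+$ be the smallest and largest integer values of $a(t)$ that \eqref{eq:track} allows. If \eqref{eq:track} holds at time $t$, then in the notation of Lemma~\ref{lem:initial},
\[
\start+Y^-_{s^+}(\one_{[s^-]})\le a(t+1)\le\start+Y^+(\one_{[s^+]}).
\]
Here we treat the signs as random. Apply Chebyshev's inequality to the numbers of excitatory indices in $[s^\pm]$, and then, given the signs, to the two counts $Y$. All four variables are binomial with mean $\Omega(\Lambda)$. So with probability $1-O(\omega^{-2}(t+1)^{-2})$ they are within a factor $1\pm\xi_t$ of their means.

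By \eqref{eq:small} and $\start/n\le p\start$, the two counts are then $(1+O(\xi_t+p\hat a_t))\mu(s^\pm)$, with an implicit constant independent of $C$. As $|\log(\mu(s^\pm)/\mu(\hat a_t))|\le ke_t$, this gives \eqref{eq:track} at time $t+1$ if $C$ is large. The failure probabilities sum to $O(\omega^{-2})=o(1)$.
\end{proof}

\subsection{End phase -- proof of Theorem~\ref{thm:sync}}

Fix $0<c<C$. If $\lambda(t)\in[c,C]$, then Lemma~\ref{lem:ignite}(i) gives $\lambda(t+1)=\hat pa(t)>C$. So a.a.s.\ $R_\infty$ has at most one point in $[c,C]$. Moreover,
\begin{equation}\label{eq:onepoint}
0\le h(R_\infty)-h(R_\infty\cap[c,C])\le c+h([C,\infty)),
\end{equation}
and the right-hand side is arbitrarily small for small $c$ and large $C$. Since $\rho_0=\max_yh(\{y\})$, Theorem~\ref{thm:lln} gives the upper bound in (i).

For the lower bound, Lemma~\ref{lem:ignite}(ii) provides $\omega\to\infty$ such that a.a.s.\ $a^*\ge\omega/p$. Let $\max\{\start,\omega/p\}\le s\le(1-\zeta)A_0$. By Lemma~\ref{lem:ld}(ii), the number of $v>\start$ with $Z_v(\one_{[s]})\ge k$ is binomial with mean at least
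\[
(n-\start)e^{-(\chi+o(1))ps}\ge d^{\zeta/2}/p\gg A_0 .
\]
By the Chernoff bound, this number is at most $s$ with probability at most $e^{-A_0}$. If it exceeds $s$, then $a^*\ne s$ by \eqref{eq:active}. A union bound over at most $A_0$ values of $s$ proves (i).

For (ii), let $D=\max\{C_1,2k^2\}$ and $C_2=4kD^k$. Then the starting sizes in Lemma~\ref{lem:target} lie in $[C_1\threshold,C_2\threshold]$. We must show that the minimum of $\EE\min\{1,|a^*/A-1|\}$ over this range of $\start$ tends to zero. Passing to subsequences, we may assume that $A=\Theta(n)$ or $A=o(n)$.

If $A=\Theta(n)$, choose $y=y(n)$ with $h(\{y\})=A/n$. This is possible because $A\le\rho_0n$ and $h(\{y\})$ is continuous in $y$. As $h(\{y\})$ tends to zero at $0$ and at $\infty$, we have $y=\Theta(1)$. Apply Lemma~\ref{lem:target} with $G=y/\hat p$. For small $c$ and large $C$, a.a.s.\ the only point of $R_\infty$ in $[c,C]$ is $y+o(1)$. By \eqref{eq:onepoint} and Theorem~\ref{thm:lln}, $a^*=A+o(n)$.

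If $A=o(n)$, apply Lemma~\ref{lem:target} with $G=A$. Let $s^\pm=\lceil(1\pm\eta)A\rceil$ for a small constant $\eta$. If $t\ge\ell$ and $s^-\le a(t)\le s^+$, then every vertex $v$ activated in round $t+1$ satisfies $S_v^+(\one_{[s^+]})\ge S_v^-(\one_{[s^-]})$. By Lemma~\ref{lem:ld}(i) and $A\ge(1+\zeta)A_0$, this event has probability at most $e^{-(\chi-O(\eta))pA}\le1/d$. The expected number of such vertices is thus at most $1/p=o(A)$, and by Markov's inequality there are a.a.s.\ $o(A)$ of them. By induction on $t$, the process never exceeds $s^+$, and $a^*=a(\ell)+o(A)=(1+o(1))A$. \qed

\begin{thebibliography}{99}

\bibitem{AK} E.~Adriaans and J.~Komj\'athy. Weighted distances in scale-free configuration models. \emph{J. Stat. Phys.} 173, 2018. arXiv:1709.09481.

\bibitem{ADGO} O.~Amini, L.~Devroye, S.~Griffiths and N.~Olver. On explosions in heavy-tailed branching random walks. \emph{Ann. Probab.} 41, 2013. arXiv:1102.0950.

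\bibitem{CLR} J.~Chalupa, P.~L. Leath and G.~R. Reich. Bootstrap percolation on a Bethe lattice. \emph{J. Phys. C} 12, 1979.

\bibitem{ELMPS} H.~Einarsson, J.~Lengler, F.~Mousset, K.~Panagiotou and A.~Steger. Bootstrap percolation with inhibition. arXiv:1410.3291, 2014.

\bibitem{GLT16} M.~Garetto, E.~Leonardi and G.~L. Torrisi. Generalized threshold-based epidemics in random graphs: the power of extreme values. In \emph{Proc. SIGMETRICS}, 2016. arXiv:1603.04643.

\bibitem{GLT24} M.~Garetto, E.~Leonardi and G.~L. Torrisi. Competing bootstrap processes on the random graph $G(n,p)$. arXiv:2405.00363, 2024.

\bibitem{HR} G.~H. Hardy and S.~Ramanujan. Asymptotic formulae in combinatory analysis. \emph{Proc. London Math. Soc.} (2) 17, 1918.

\bibitem{JLTV} S.~Janson, T.~{\L}uczak, T.~Turova and T.~Vallier. Bootstrap percolation on the random graph $G_{n,p}$. \emph{Ann. Appl. Probab.} 22, 2012. arXiv:1012.3535.

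\bibitem{KLS} A.~Karbasi, J.~Lengler and A.~Steger. Normalization phenomena in asynchronous networks. In \emph{Proc. ICALP}, 2015.

\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\end{thebibliography}

\end{document}
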